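\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gp}{\Gamma_p}
\newcommand{\ba}{\boldsymbol{\alpha}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of McCarthy's congruences]{A short proof of McCarthy's congruences\\ for $p$-adic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McCarthy's four families of congruences between his $p$-adic function ${}_{n+1}G$ and truncated hypergeometric series. All four come from summing the residues of one rational function whose poles are simple. The proof covers every odd prime in McCarthy's statements and needs neither harmonic sums nor derivatives of the $p$-adic gamma function. It also raises the modulus in the boundary case of a theorem of Mortenson from $p^2$ to $p^3$.
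\end{abstract}

\maketitle

\section{Introduction}

The Gaussian hypergeometric series of Greene \cite{G} are character sums over $\mathbb{F}_p$ modelled on the classical hypergeometric series. One of their uses is to link truncations of the classical series to modular forms. Write $(a)_0:=1$ and $(a)_j:=a(a+1)\cdots(a+j-1)$. For a list of parameters $\ba=(\alpha_1,\dots,\alpha_{n+1})$, the truncation that concerns us is
\begin{equation*}
F(\ba)_{p-1}:=
{}_{n+1}F_n\left[\begin{array}{cccc}\alpha_1,&\alpha_2,&\dots,&\alpha_{n+1}\\ &1,&\dots,&1\end{array}\Big|\;1\right]_{p-1}
=\sum_{j=0}^{p-1}\prod_{i=1}^{n+1}\frac{(\alpha_i)_j}{j!}.
\end{equation*}
Ahlgren and Ono \cite{AO} settled Beukers' conjecture on the Ap\'ery numbers by comparing $F(\frac12,\frac12,\frac12,\frac12)_{p-1}$ with a Gaussian series modulo $p^2$, and Kilbourn \cite{K} carried the comparison to $p^3$. Mortenson \cite{M} treated general parameters modulo $p^2$, for primes congruent to $1$ modulo the denominators of the $\alpha_i$.

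The supercongruences conjectured by Rodriguez-Villegas \cite{R} involve the other primes as well. To reach them, McCarthy \cite{Mc1} replaced the Gaussian series by a function ${}_{n+1}G$ built from the $p$-adic gamma function $\Gp$, and proved four families of congruences between ${}_{n+1}G$ and the truncated series. He used the last of these to settle the quintic case of the conjectures \cite{Mc2}. His argument expands $\Gp$ to second order and rewrites the coefficients as harmonic sums. The resulting terms are removed by two lemmas on power sums, two binomial coefficient--harmonic sum identities from \cite{Mc3}, and a case analysis on the residue class of $p$.

The closest work to ours is that of Long, Tu, Yui and Zudilin \cite{LTYZ}, who proved all fourteen weight four conjectures of Rodriguez-Villegas. Their Theorems 1 and 2 together give the modulo $p^3$ comparison for those fourteen parameter lists and $p>5$. They also expand $\Gp$ to second order, but they dispose of the error terms by matching them with residue sums of rational functions having multiple poles at integers. This technique appears also in \cite{OSZ, Al, AGLT}, and the last of these papers obtains a comparison modulo $p^2$ with more general bottom parameters. Chen \cite{C} has recently reproved four of the fourteen supercongruences by a method that does not involve ${}_{n+1}G$.

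We take from this line of work the use of a residue sum, and of a numerator made of $p$-adically shifted rising factorials. What we change is the denominator. The summands of the truncated series and of ${}_{n+1}G$ are values of the same functions, at the points $j$ and $j/(1-p)$ respectively, and we place a simple pole at each of these points. Up to a factor that is easily controlled, one set of residues then gives the truncated series, the other gives ${}_{n+1}G$, and the residue at infinity gives the multiple of $p$ by which they differ. Thus the two sums are compared directly, and no sums of Taylor coefficients have to be evaluated.

\section{Statement of Results}

Throughout, $p$ is an odd prime, $n\geq1$, and $\alpha_1,\dots,\alpha_{n+1}\in\Q\cap\Z_p$ satisfy $0<\alpha_i<1$. Sums and products over $i$ run from $1$ to $n+1$, subject to any condition shown. We write $\langle x\rangle:=x-\lfloor x\rfloor$.

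\begin{defi}[McCarthy \cite{Mc1}]\label{def_G}
\begin{equation*}
{}_{n+1}G(\ba)_p:=\frac{-1}{p-1}\sum_{j=0}^{p-2}\Bigl((-1)^j\,\Gp\bigl(\tfrac{j}{p-1}\bigr)\Bigr)^{n+1}
\prod_{i}\frac{\Gp\bigl(\langle\alpha_i-\frac{j}{p-1}\rangle\bigr)}{\Gp(\alpha_i)}\,(-p)^{-\lfloor\alpha_i-\frac{j}{p-1}\rfloor}.
\end{equation*}
\end{defi}

The result to be reproved consists of Theorems 2.4 to 2.7 of \cite{Mc1}.

\begin{theorem}[McCarthy \cite{Mc1}]\label{thm_Mc}
Let $p$ be an odd prime and let $d,d_1,d_2\geq2$ be integers. The congruence
\begin{equation*}
{}_{n+1}G(\ba)_p\equiv F(\ba)_{p-1}\pmod{p^2}
\end{equation*}
holds in the following two cases.
\begin{enumerate}
\item[(1)] $\ba=(\frac1d,1-\frac1d)$ and $p\equiv\pm1\pmod d$.
\item[(2)] $\ba=(\frac12,\frac1d,1-\frac1d)$ and $p\equiv\pm1\pmod d$.
\end{enumerate}
With $s(p):=\prod_i\Gp(\alpha_i)$, the congruence
\begin{equation*}
{}_{4}G(\ba)_p\equiv F(\ba)_{p-1}+s(p)\,p\pmod{p^3}
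\end{equation*}
holds in the following two cases.
\begin{enumerate}
\item[(3)] $\ba=(\frac1{d_1},1-\frac1{d_1},\frac1{d_2},1-\frac1{d_2})$, $p\equiv\pm1\pmod{d_1}$ and $p\equiv\pm1\pmod{d_2}$. In this case $s(p)=(-1)^{\lfloor (p-1)/d_1\rfloor+\lfloor (p-1)/d_2\rfloor}$.
\item[(4)] $\ba=(\frac1d,\frac rd,1-\frac rd,1-\frac1d)$ for an integer $r$ prime to $d$ with $2\leq r\leq d-2$, and either $p\equiv\pm1\pmod d$, or else $p\equiv\pm r\pmod d$ and $r^2\equiv\pm1\pmod d$.
\end{enumerate}
\end{theorem}

The conditions on $p$ enter the proof of these congruences only through the following property.

\begin{defi}
The list $\ba$ is \emph{$p$-stable} if $(\langle p\alpha_1\rangle,\dots,\langle p\alpha_{n+1}\rangle)$ is a rearrangement of $\ba$.
\end{defi}

\noindent This is invariance under Dwork's dash operation \cite{D}, which plays the same role in \cite{LTYZ}. We obtain Theorem \ref{thm_Mc} as a special case of the next statement.

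\begin{theorem}\label{thm_main}
Let $\ba$ be $p$-stable, and put $\sigma:=\sum_i(1-\alpha_i)$ and $\delta:=\prod_i\Gp(1-\alpha_i)$.
\begin{enumerate}
\item[(1)] If $\sigma<2$, then ${}_{n+1}G(\ba)_p\equiv F(\ba)_{p-1}\pmod{p^2}$.
\item[(2)] If $\sigma=2$, and either $p\geq5$ or $n=3$, then ${}_{n+1}G(\ba)_p\equiv F(\ba)_{p-1}+\delta p\pmod{p^3}$.
\end{enumerate}
\end{theorem}

No symmetry under $\alpha\mapsto1-\alpha$ is assumed. In particular, $\ba$ is $p$-stable whenever every $(p-1)\alpha_i$ is an integer. For $p=3$ this forces every $\alpha_i$ to be $\frac12$, so that $\sigma=2$ only if $n=3$. Hence we have the following.

\begin{cor}\label{cor_M}
If $(p-1)\alpha_i\in\Z$ for all $i$ and $\sum_i\alpha_i=n-1$, then
\begin{equation*}
{}_{n+1}G(\ba)_p\equiv F(\ba)_{p-1}+p\prod_i\Gp(1-\alpha_i)\pmod{p^3}.
\end{equation*}
\end{cor}

\noindent Modulo $p^2$ this is the boundary case of Mortenson's theorem \cite[Theorem 1]{M}, in the form given in \cite[Theorem 2.3]{Mc1}. The other cases of that theorem, where $\sum_i\alpha_i>n-1$, are contained in Theorem \ref{thm_main}(1).

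Section 3 contains three lemmas: a local expansion of $\Gp$, a common formula for the summands of the two series, and the residue identity. Section 4 combines them. The only facts we quote are the basic properties of $\Gp$ listed in Section 3.1 and the residue theorem for rational functions.

\section{Preliminaries}

\subsection{The $p$-adic gamma function}
Morita's function $\Gp:\Z_p\to\Z_p^*$ is continuous and satisfies $\Gp(0)=1$,
\begin{equation}\label{for_shift}
\Gp(x+1)=\begin{cases}-x\,\Gp(x)&\text{if }x\in\Z_p^*,\\ -\Gp(x)&\text{if }x\in p\Z_p,\end{cases}
\end{equation}
and
\begin{equation}\label{for_refl}
\Gp(x)\Gp(1-x)=(-1)^k\quad\text{if }x\equiv k\pmod p\text{ and }1\leq k\leq p;
\end{equation}
see \cite[Chapter II.6]{Ko}. Iterating \eqref{for_shift} gives, for any integer $b\geq0$,
\begin{equation}\label{for_units}
\prod_{\substack{0\leq k<b\\ x+k\in\Z_p^*}}(x+k)=(-1)^b\,\frac{\Gp(x+b)}{\Gp(x)}.
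\end{equation}

The first lemma is a form of the usual local expansion of $\Gp$ (compare \cite[Proposition 2.3]{K} and \cite{LR}). We prove it here so as to include the small primes. Recall that $\exp$ is an isomorphism from $p\Z_p$ to $1+p\Z_p$ which maps $p^k\Z_p$ onto $1+p^k\Z_p$ for each $k\geq1$.

\begin{lemma}\label{lem_local}
For each $z\in\Z_p$ there are $A,B\in\Z_p$ such that, for all $t\in\Z_p$,
\begin{equation*}
\Gp(z+pt)\equiv\Gp(z)\exp(pAt+p^2Bt^2).
\end{equation*}
The congruence holds modulo $p^3$ if $p\geq5$, and modulo $p^2$ if $p=3$.
\end{lemma}

\begin{proof}
Let $h(y):=-\prod_u(y+u)$, where $u$ runs over the $p-1$ units among $z,z+1,\dots,z+p-1$. By \eqref{for_units}, $\Gp(z+pk+p)=h(pk)\,\Gp(z+pk)$ for every integer $k$. As polynomials, $h(y)\equiv1-y^{p-1}\pmod p$. Hence
\begin{equation*}
h(y)=\exp(p\lambda)\,(1+p\mu y+\nu y^2+\cdots)
\end{equation*}
with $\lambda,\mu,\nu$ and all further coefficients in $\Z_p$, and $p\mid\nu$ if $p\geq5$. So $h(pk)\equiv\exp(p\lambda+p^2\mu k)$ to the stated modulus. If $t$ is a positive integer, multiplying over $0\leq k<t$ gives the lemma with $A=\lambda-p\mu/2$ and $B=\mu/2$. Continuity extends it to all $t\in\Z_p$.
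\end{proof}

\subsection{A Common Summand}
Let $\ba$ be $p$-stable. Then there is a rearrangement $(\alpha_1',\dots,\alpha_{n+1}')$ of $\ba$ such that
\begin{equation*}
p\alpha_i'=\alpha_i+a_i\quad\text{with}\quad a_i\in\{0,1,\dots,p-1\}.
\end{equation*}
For $0\leq j\leq p-1$ put
\begin{equation*}
x_j:=\frac{j}{1-p},\quad\text{so that}\quad x_j=j+px_j\quad\text{and}\quad-1\leq x_j\leq0.
\end{equation*}
For $x\in j+p\Z_p$ define
\begin{equation}\label{for_T}
T_j(x):=\prod_i\frac{-\Gp(\alpha_i+x)}{\Gp(\alpha_i)\,\Gp(1+x)}\;\prod_{a_i<j}(x-j+p\alpha_i').
\end{equation}
This function takes values in $\Z_p$, and it is constant modulo $p$ by Lemma \ref{lem_local}. The next lemma expresses both series exactly in terms of it. Related manipulations with the dash operation occur in \cite{LTYZ} and \cite[Section 2]{L}.

\begin{lemma}\label{lem_T}
We have
\begin{equation*}
\sum_{j=0}^{p-1}T_j(j)=F(\ba)_{p-1}\qquad\text{and}\qquad
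\sum_{j=0}^{p-1}\frac{T_j(x_j)}{1-p}={}_{n+1}G(\ba)_p+\frac{p^{n+1}}{1-p}.
\end{equation*}
\end{lemma}

\begin{proof}
The product $(\alpha_i)_j$ has a factor divisible by $p$ exactly when $a_i<j$, and that factor is $\alpha_i+a_i=p\alpha_i'$. Since $j!=(-1)^{j+1}\Gp(1+j)$, formula \eqref{for_units} gives $T_j(j)=\prod_i\bigl((\alpha_i)_j/j!\bigr)$. This is the first identity.

The summand in Definition \ref{def_G} makes sense for $j=p-1$ too, where it equals $\Gp(1)^{n+1}(-p)^{n+1}=p^{n+1}$. For the second identity it is therefore enough to show that the $j$-th summand is $T_j(x_j)$ for $0\leq j\leq p-1$. Put $y_i:=\alpha_i+x_j$ and $y_i':=\alpha_i'+x_j$. The $y_i'$ are a rearrangement of the $y_i$, they all lie in $(-1,1)$, and
\begin{equation*}
py_i'=y_i+a_i-j.
\end{equation*}
Thus, if $a_i\neq j$, then $y_i$ is a $p$-adic unit and $y_i'$ has the sign of $a_i-j$. If $a_i=j$, then $y_i=py_i'$. The quantity $\Gp(\langle y_i\rangle)(-p)^{-\lfloor y_i\rfloor}$ is $\Gp(y_i)$ when $y_i\geq0$ and $-p\,\Gp(y_i+1)$ when $y_i<0$. So \eqref{for_shift} gives
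\begin{equation*}
\prod_i\frac{\Gp(\langle y_i\rangle)(-p)^{-\lfloor y_i\rfloor}}{\Gp(y_i)}
=\frac{\prod_{y_i<0}py_i}{\prod_{y_i<0,\;a_i=j}y_i}
=\frac{\prod_{y_i'<0}py_i'}{\prod_{y_i'<0,\;a_i=j}py_i'}
=\prod_{a_i<j}py_i'.
\end{equation*}
Finally $py_i'=x_j-j+p\alpha_i'$, and $(-1)^j\Gp(-x_j)=-1/\Gp(1+x_j)$ by \eqref{for_refl}. Substituting these into the $j$-th summand gives $T_j(x_j)$.
\end{proof}

\subsection{A Residue Identity}

\begin{lemma}\label{lem_res}
Let $Q\in\Q[x]$ have degree at most $2p-2$, and let $c$ be its coefficient of $x^{2p-2}$. For $0\leq j\leq p-1$ put
\begin{equation*}
W_j(x):=Q(x)\prod_{\substack{0\leq k\leq p-1\\k\neq j}}\frac{1}{(x-k)(x-px-k)}.
\end{equation*}
Then
\begin{equation*}
\sum_{j=0}^{p-1}\left(\frac{W_j(x_j)}{1-p}-W_j(j)\right)=\frac{cp}{(1-p)^p}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider
\begin{equation*}
R(x):=\frac{p\,x\,Q(x)}{\prod_{k=0}^{p-1}(x-k)(x-px-k)}.
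\end{equation*}
Its poles lie in the pairwise disjoint sets $\{j,x_j\}$, $0\leq j\leq p-1$. The function $W_j$ is regular at $j$ and $x_j$, and
\begin{equation*}
R(x)=W_j(x)\left(\frac1{(1-p)x-j}-\frac1{x-j}\right).
\end{equation*}
So the total residue of $R$ on $\{j,x_j\}$ is the $j$-th term of the sum. This includes $j=0$, where the two points coincide. Since $R$ vanishes at infinity, its finite residues add up to $\lim_{x\to\infty}xR(x)=cp/(1-p)^p$.
\end{proof}

\section{Proofs}

We choose $Q$ so that $\delta W_j$ is close to $T_j$. Lemma \ref{lem_T} then turns Lemma \ref{lem_res} into the required congruence.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $m:=2$ if $\sigma<2$ and $m:=3$ if $\sigma=2$. Put $b_i:=p-1-a_i$ and $e_i:=1-\alpha_i'$. Then
\begin{equation*}
\alpha_i=1+b_i-pe_i,\qquad\sum_ie_i=\sigma,\qquad\sum_ib_i=(p-1)\sigma.
\end{equation*}
We apply Lemma \ref{lem_res} to
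\begin{equation*}
Q(x):=\prod_i(1+x-pe_i)_{b_i}.
\end{equation*}
This polynomial is monic of degree $(p-1)\sigma$, so $c=0$ if $\sigma<2$ and $c=1$ if $\sigma=2$. We will show that, for $0\leq j\leq p-1$,
\begin{equation}\label{for_key}
\delta\left(\frac{W_j(x_j)}{1-p}-W_j(j)\right)\equiv\frac{T_j(x_j)}{1-p}-T_j(j)\pmod{p^m}.
\end{equation}
Summing \eqref{for_key} over $j$ and using Lemmas \ref{lem_T} and \ref{lem_res} gives
\begin{equation*}
\frac{c\,\delta p}{(1-p)^p}\equiv{}_{n+1}G(\ba)_p+\frac{p^{n+1}}{1-p}-F(\ba)_{p-1}\pmod{p^m}.
\end{equation*}
Here $(1-p)^p\equiv1\pmod{p^2}$. Also $n+1\geq m$, because $n\geq1$ and $n+1>\sigma$. So the theorem follows from \eqref{for_key}.

To prove \eqref{for_key}, fix $j$ and let $x=j+pt$ with $t\in\Z_p$. For $e,w\in\Z_p$ write
\begin{equation*}
\rho_e(w):=\frac{\Gp(1+w)}{\Gp(1+w-pe)}.
\end{equation*}
The product $(1+x-pe_i)_{b_i}$ has a factor divisible by $p$ exactly when $j+b_i\geq p$, that is, when $a_i<j$. That factor is $x+(p-j)-pe_i=x-j+p\alpha_i'$. Hence \eqref{for_units} gives
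\begin{equation*}
Q(x)=\prod_i\left((-1)^{b_i}\,\frac{\Gp(\alpha_i+x)}{\Gp(1+x)}\,\rho_{e_i}(x)\right)\prod_{a_i<j}(x-j+p\alpha_i').
\end{equation*}
It also gives $\prod_{0\leq k\leq p-1,\,k\neq j}(w-k)=-\rho_1(w)$ whenever $w\equiv j\pmod p$, and we use this for $w=x$ and $w=x-px$. By \eqref{for_refl}, $(-1)^{b_i}\Gp(1-\alpha_i)=-1/\Gp(\alpha_i)$. Comparing with \eqref{for_T}, we find
\begin{equation}\label{for_WT}
\delta\,W_j(x)=T_j(x)E(x),\qquad\text{where}\qquad E(x):=\frac{\prod_i\rho_{e_i}(x)}{\rho_1(x)\,\rho_1(x-px)}.
\end{equation}

Suppose first that $p\geq5$ or $m=2$. Lemma \ref{lem_local} with $z=1+j$ gives
\begin{equation*}
\rho_e(j+pt)\equiv\exp\bigl(pAe+p^2B(2te-e^2)\bigr)\pmod{p^m}
\end{equation*}
for all $e,t\in\Z_p$. Since $x-px=j+p(t-x)$ and $x\equiv j\pmod p$, it follows that
\begin{equation}\label{for_E}
E(x)\equiv\exp\Bigl((\sigma-2)(pA+2p^2Bt)+p^2B\Bigl(2j+2-\sum_ie_i^2\Bigr)\Bigr)\pmod{p^m}.
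\end{equation}
Either $m=2$ or $\sigma=2$. In both cases \eqref{for_E} shows that $E(x)$ is congruent modulo $p^m$ to a constant $E_j$, independent of $t$, with $E_j\equiv1\pmod{p^{m-1}}$. Let $D_j$ be the right side of \eqref{for_key}. By \eqref{for_WT}, the left side is congruent to $E_jD_j$ modulo $p^m$. But $p\mid D_j$, because $T_j$ is constant modulo $p$. Thus $E_jD_j\equiv D_j\pmod{p^m}$, which proves \eqref{for_key}.

There remains the case $p=3$, $n=3$, $\sigma=2$. Now \eqref{for_E} holds modulo $9$, so $E(x)\equiv1\pmod 9$. By \eqref{for_WT}, this proves \eqref{for_key} whenever some $a_i<j$, since the values of $T_j$ are then divisible by $3$. It also proves \eqref{for_key} for $j=0$, where $x_0=0$, the left side is $E(0)D_0$, and $3\mid D_0$. So we are done if some $a_i$ is zero. Otherwise every $a_i$ is $1$, because $\sum_ia_i=8-\sum_ib_i=4$. Then $3(\alpha_i'-\frac12)=\alpha_i-\frac12$ for all $i$, and taking the largest absolute value on each side shows that every $\alpha_i$ is $\frac12$. For these parameters $\delta=1$ by \eqref{for_refl}, and both summands in Definition \ref{def_G} equal $1$, so ${}_4G(\ba)_3=-1$. Therefore
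\begin{equation*}
F(\ba)_2+3\delta-{}_4G(\ba)_3=\Bigl(1+\frac1{16}+\frac{81}{4096}\Bigr)+4=\frac{81}{16}+\frac{81}{4096}\equiv0\pmod{27}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Mc}]
In every case $p$ is prime to the denominators of the parameters. If $p\equiv\pm1\pmod d$, then multiplication by $p$ modulo $1$ preserves each pair $\{\frac kd,1-\frac kd\}$. It also fixes $\frac12$. If $p\equiv\pm r$ and $r^2\equiv\pm1\pmod d$, it interchanges the pairs $\{\frac1d,1-\frac1d\}$ and $\{\frac rd,1-\frac rd\}$. So all four lists are $p$-stable. Their values of $\sigma$ are $1$, $\frac32$, $2$ and $2$. In the last two cases $n=3$, and $\delta=s(p)$ because $\alpha\mapsto1-\alpha$ permutes the parameters. The four congruences now follow from Theorem \ref{thm_main}.

For the value of $s(p)$ in (3), let $d$ be $d_1$ or $d_2$, and write $p=qd+k$ with $k\in\{1,d-1\}$. Then $q=\lfloor\frac{p-1}d\rfloor$ and $1-\frac kd\equiv q+1\pmod p$, so $\Gp(\frac1d)\Gp(1-\frac1d)=(-1)^{q+1}$ by \eqref{for_refl}. Multiplying the formulas for $d_1$ and $d_2$ gives the stated sign.
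\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} S. Ahlgren and K. Ono, \emph{A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. \textbf{518} (2000), 187--212.

\bibitem{Al} M. Allen, \emph{On some hypergeometric supercongruence conjectures of Long}, arXiv:2202.05408.

\bibitem{AGLT} M. Allen, B. Grove, L. Long and F.-T. Tu, \emph{The explicit hypergeometric-modularity method I}, Adv. Math. \textbf{478} (2025), 110411.

\bibitem{C} Y. Chen, \emph{Explicit Rodriguez--Villegas supercongruences via deformations of Ap\'ery sequence}, arXiv:2612.09118.

\bibitem{D} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{37} (1969), 27--115.

\bibitem{G} J. Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. \textbf{301} (1987), 77--101.

\bibitem{K} T. Kilbourn, \emph{An extension of the Ap\'ery number supercongruence}, Acta Arith. \textbf{123} (2006), 335--348.

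\bibitem{Ko} N. Koblitz, \emph{$p$-adic analysis: a short course on recent work}, London Math. Soc. Lecture Note Ser. \textbf{46}, Cambridge Univ. Press, 1980.

\bibitem{L} L. Long, \emph{Some numeric hypergeometric supercongruences}, arXiv:1812.07560.

\bibitem{LR} L. Long and R. Ramakrishna, \emph{Some supercongruences occurring in truncated hypergeometric series}, Adv. Math. \textbf{290} (2016), 773--808.

\bibitem{LTYZ} L. Long, F.-T. Tu, N. Yui and W. Zudilin, \emph{Supercongruences for rigid hypergeometric Calabi--Yau threefolds}, Adv. Math. \textbf{393} (2021), 108058.

\bibitem{Mc3} D. McCarthy, \emph{Binomial coefficient--harmonic sum identities associated to supercongruences}, Integers \textbf{11} (2011), A37.

\bibitem{Mc1} D. McCarthy, \emph{Extending Gaussian hypergeometric series to the $p$-adic setting}, Int. J. Number Theory \textbf{8} (2012), 1581--1612; arXiv:1204.1574.

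\bibitem{Mc2} D. McCarthy, \emph{On a supercongruence conjecture of Rodriguez-Villegas}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2241--2254.

\bibitem{M} E. Mortenson, \emph{Supercongruences for truncated ${}_{n+1}F_n$ hypergeometric series with applications to certain weight three newforms}, Proc. Amer. Math. Soc. \textbf{133} (2005), 321--330.

\bibitem{OSZ} R. Osburn, A. Straub and W. Zudilin, \emph{A modular supercongruence for ${}_6F_5$: an Ap\'ery-like story}, Ann. Inst. Fourier \textbf{68} (2018), 1987--2004.

\bibitem{R} F. Rodriguez-Villegas, \emph{Hypergeometric families of Calabi--Yau manifolds}, in: Calabi--Yau varieties and mirror symmetry, Fields Inst. Commun. \textbf{38}, Amer. Math. Soc., 2003, 223--231.

\end{thebibliography}

\end{document}
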